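\documentclass[a4paper]{article}
\usepackage{mathptmx}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{tikz}
\usetikzlibrary{shapes}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\ensuremath{\mathbb{R}}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\PPAD}{\ensuremath{\mathrm{PPAD}}}
\newcommand{\cETR}{\ensuremath{\exists\RR}}
\newcommand{\QI}{\textup{\textsc{QuadIneq}}}
\newcommand{\calS}{\ensuremath{\mathcal{S}}}
\newcommand{\GS}{\ensuremath{\mathcal{G}(\calS)}}
\newcommand{\Gprod}{\ensuremath{\mathcal{G}_{\mathrm{prod}}}}
\newcommand{\Gtest}{\ensuremath{\mathcal{G}_{\mathrm{test}}}}
\newcommand{\val}{\operatorname{val}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\tikzset{player/.style={circle,draw,minimum size=0.85cm,inner sep=0pt},
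         chance/.style={diamond,draw,minimum size=0.95cm,inner sep=0pt}}

\begin{document}

\title{A Short Proof of \cETR-Completeness of Stationary Nash Equilibria,
  with Three Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Hansen and S{\o}lvsten proved that it is \cETR-complete to decide if a
  perfect information recursive game has a stationary Nash equilibrium, or a
  stationary subgame perfect equilibrium, that meets given payoff demands.
  Their reduction produces acyclic games with seven players. We give a simpler
  reduction, in which one player chooses a table of products and two other
  players check linear inequalities between its entries, all by the same
  three-node gadget. The resulting games are acyclic, have three players, and
  use only the rewards~0 and~1. We also show that both problems are in \NP\ for
  two players, so three players are necessary unless $\NP=\cETR$.
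\end{abstract}

\section{Introduction}
Every finite game in strategic form has a Nash equilibrium
(NE)~\cite{Nash51}, but it may have many, and these can differ widely in what
they pay the players. One is therefore led to ask whether some NE meets a given
\emph{payoff demand} for each player. For games in strategic form the
complexity of this question depends on the number of players. Gilboa and
Zemel~\cite{GZ89} proved it \NP-complete for two players, and
Garg~et~al.~\cite{GMVY18} proved it \cETR-complete for three or more.

The question stays hard under perfect information, even when backward induction
finds some NE at once: Littman~et~al.~\cite{LRTZ06} proved \NP-hardness for
two-player games on trees with chance nodes. For stochastic games on general
graphs, Ummels and Wojtczak~\cite{UW11a,UW11b} showed it to be undecidable.
They recovered decidability for \emph{stationary} NE by a translation to the
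existential theory of the reals. Hansen and S{\o}lvsten~\cite{HS20} then
supplied the matching lower bound. Their main theorem states that the problem
is \cETR-complete for recursive games, both for stationary NE and for
stationary subgame perfect equilibria, and that it is hard already for acyclic
7-player games with non-negative rewards.

Our main result is a simpler proof of this theorem. The reduction of Hansen and
S{\o}lvsten, which is the only earlier one known to us, first homogenizes a
quadratic system over the simplex. It then combines gadgets for variable
selection, multiplication, and polynomial evaluation, guarded by three pairs of
players with opposite interests. We observe that a \emph{single} player can
enforce any homogeneous linear inequality among her own payoffs at different
nodes, by choosing between two lotteries that represent its two sides. This one
test serves both for copying variables and for checking polynomials, and a
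product then costs one node. The simplification also strengthens the theorem.
Three players suffice, all rewards are~0 or~1, and the only demand is that
Player~1 wins almost surely. Hardness of this last question was shown
in~\cite{HS20} for eight players.

Two ideas are taken from earlier work. Numbers are represented by the
probabilities of an indifferent player and multiplied by consecutive moves, as
in~\cite{HS20}. Constraints are enforced by threats whose execution would
violate a payoff demand, as in~\cite{HS20} and before that
in~\cite{UW11a,UW11b}. Viewing a quadratic system as a linear system in the
products $x_ix_j$ is a standard device.

Some nonlinear phenomena were already known with fewer than seven players.
Ummels and Wojtczak~\cite{UW11a} proved \textsc{SqrtSum}-hardness for four
players, and Asadi~et~al.~\cite{ABCT25} gave 5-player games in which a
constrained stationary NE needs doubly exponentially small probabilities. For
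discounted perfect information games, Hansen and Nie~\cite{HN25} gave 3-player
examples with only irrational stationary NE, and showed that computing a
stationary NE is in \PPAD\ for two players. We adapt an idea from the latter
proof to place our problem in \NP\ for two players. The step from \NP\ to
\cETR\ thus occurs at three players, just as in strategic form.

\section{Preliminaries}

\subsection{Perfect Information Recursive Games}
An $m$-player (perfect information) \emph{recursive game} is played on a finite
digraph $(V,A)$ with an initial node~$s$. The sinks form the set $T$ of
\emph{terminals}, and each $v\in T$ carries a reward vector $r(v)\in\RR^m$. The
other nodes are divided into a set $V_0$ of \emph{chance nodes}, each with a
fixed probability distribution on its successors, and sets $V_1,\dots,V_m$ of
nodes owned by the players. Play starts at $s$ and moves along arcs, selected
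by chance or by the owner of the current node. If it reaches a terminal~$v$, it
stays there and Player~$p$ gets the reward~$r_p(v)$. If it reaches no terminal,
all players get the reward~0. The game is \emph{acyclic} if its digraph is.
Numbers given as input are rational and written in binary.

A \emph{history} is a finite walk starting at~$s$. A \emph{strategy} of
Player~$p$ maps each history ending in a node $v\in V_p$ to a distribution on
the successors of~$v$. It is \emph{stationary} if this distribution is
determined by~$v$. The \emph{payoff} of a player is her expected reward. A
strategy profile is a NE if no player can raise her payoff by changing to
another strategy, stationary or not. It is a \emph{subgame perfect equilibrium}
(SPE) if it induces a NE after every history. In particular, every SPE is a NE.

When a stationary profile $\tau$ is understood, we write
$U(v)=(U_1(v),\dots,U_m(v))$ for the payoffs of play started at~$v$. The
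profile \emph{meets the demands} $L\in\RR^m$ if $U_p(s)\geq L_p$ for all~$p$.

\subsection{The Existential Theory of the Reals}
\label{SEC:ETR}
The class \cETR\ consists of the problems that reduce in polynomial time to
deciding the truth of existential first-order sentences over the ordered
field~$\RR$~\cite{SS17}. We use two standard facts, both of which are also used
in~\cite{HS20}. First, a problem is in \cETR\ if its yes-instances are exactly
those with a certificate of polynomially many real numbers accepted by a
polynomial time verifier that performs exact arithmetic and comparisons at unit
cost, that is, by a constant-free Blum-Shub-Smale machine~\cite{BSS89,BC09}.
Second, Schaefer~\cite{Schaefer13} showed that it is \cETR-hard to decide if
given integer polynomials of degree at most~2 have a common zero in the unit
ball of~$\RR^n$.

It is convenient to restate the second fact. An instance of \QI\ is a system
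$\calS$ of inequalities $q_1(x)\geq0,\dots,q_\ell(x)\geq0$, where the $q_k$ are
integer polynomials of degree at most~2 in $x_1,\dots,x_n$. The question is
whether $\calS$ has a solution in~$[0,1]^n$.

\begin{proposition}\label{PROP:QI}
  \QI\ is \cETR-hard.
\end{proposition}
\begin{proof}
  Given an instance of Schaefer's problem, write each equation $q=0$ as
  $q\geq0$ and $-q\geq0$, and add the inequality $1-\sum_i x_i^2\geq0$. All
  solutions now lie in $[-1,1]^n$. Substitute $2x_i-1$ for each~$x_i$.
\end{proof}

\section{\texorpdfstring{\cETR}{ER}-Completeness of Stationary NE}

\begin{theorem}\label{THM:Main}
  Given a recursive game and demands $L$, deciding if some stationary NE meets
  $L$ is \cETR-complete, and so is deciding if some stationary SPE meets~$L$.
  For every fixed $m\geq3$, both problems remain \cETR-hard for acyclic
  $m$-player games with rewards in $\{0,1\}$ and $L=(1,0,\dots,0)$.
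\end{theorem}

Taking $m=7$ gives the theorem of Hansen and
S{\o}lvsten~\cite[Theorem~1]{HS20}. For membership in \cETR\ they refer to the
argument of Ummels and Wojtczak~\cite{UW11b}; we include a proof in
Section~\ref{SEC:Membership}. For hardness it is enough to treat $m=3$, since
we may add players who own no nodes and always get~0.

We reduce from \QI. Let $\calS$ be an instance. With the convention $x_0=1$,
write its polynomials as
\[
  q_k(x)=\sum_{i=0}^n\sum_{j=0}^n a^k_{ij}x_ix_j\enspace,
  \qquad k=1,\dots,\ell\enspace,
\]
with integer coefficients. Our game has four terminals, which we name by their
reward vectors $(1,1,1)$, $(1,1,0)$, $(1,0,0)$, and $(0,0,0)$. In the figures,
diamonds are chance nodes, and the owner of a circular node is written above
it.

The first gadget is the product game $\Gprod$ of Figure~\ref{FIG:Prod}, in
which only Player~1 moves. Let $v_0$ be the terminal $(1,1,1)$. For
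$1\leq j\leq n$ there is a node $v_j$ with successors $v_0$ and $(1,1,0)$. For
$0\leq i,j\leq n$ there is a node $w_{ij}$ with successors $v_j$ and $(1,0,0)$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[shorten >=1pt]
    \node[player,label=above:$1$] (w) at (0,0) {$w_{ij}$};
    \node[player,label=above:$1$] (v) at (3,0) {$v_j$};
    \node (a) at (6.3,0) {$v_0=(1,1,1)$};
    \node (b) at (3,-1.6) {$(1,1,0)$};
    \node (c) at (0,-1.6) {$(1,0,0)$};
    \path[->]
      (w) edge node[above] {\small $y_{ij}$} (v)
      (w) edge node[right] {\small $1-y_{ij}$} (c)
      (v) edge node[above] {\small $x_j$} (a)
      (v) edge node[right] {\small $1-x_j$} (b);
  \end{tikzpicture}
  \caption{The nodes $w_{ij}$ and $v_j$ of $\Gprod$, for $j\geq1$. The node
    $w_{i0}$ points directly to~$v_0$.}
  \label{FIG:Prod}
\end{figure}

A stationary strategy of Player~1 is given by the probabilities $x_j$ of moving
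from $v_j$ to $v_0$ and the probabilities $y_{ij}$ of moving from $w_{ij}$
to~$v_j$. For all $0\leq i,j\leq n$ the payoffs are
\begin{equation}\label{EQ:Payoffs}
  U(v_j)=(1,\,1,\,x_j)
  \qquad\text{and}\qquad
  U(w_{ij})=(1,\,y_{ij},\,y_{ij}x_j)\enspace.
\end{equation}
This lets us express $\calS$ by linear constraints, each of which mentions the
payoffs of just one player:
\begin{align}
  U_3(w_{i0})-U_3(v_i) &= 0
    && (0\leq i\leq n), \label{EQ:First}\\
  U_2(w_{ij})-U_2(w_{i0}) &= 0
    && (0\leq i\leq n,\ 1\leq j\leq n), \label{EQ:Row}\\
  \textstyle\sum_{i,j} a^k_{ij}\,U_3(w_{ij}) &\geq 0
    && (1\leq k\leq\ell). \label{EQ:Poly}
\end{align}

\begin{lemma}\label{LEM:Prod}
  Constraints \eqref{EQ:First}--\eqref{EQ:Poly} hold if and only if
  $y_{ij}=x_i$ for all $i,j$ and $x$ solves~$\calS$.
\end{lemma}
\begin{proof}
  By~\eqref{EQ:Payoffs}, constraint~\eqref{EQ:First} says $y_{i0}=x_i$ and
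  constraint~\eqref{EQ:Row} says $y_{ij}=y_{i0}$. When these hold we have
  $U_3(w_{ij})=x_ix_j$, so \eqref{EQ:Poly} says $q_k(x)\geq0$.
\end{proof}

Split each equation into two inequalities. Then
\eqref{EQ:First}--\eqref{EQ:Poly} becomes a list of $K=2(n+1)^2+\ell$
inequalities of the form
\begin{equation}\label{EQ:Ineq}
  \sum_u c_u\,U_p(u)\geq0\enspace,
\end{equation}
where $p\in\{2,3\}$, the sum is over the nodes $u$ of $\Gprod$, and the $c_u$
are integers.

The second gadget is the test game $\Gtest(p,c)$ for such an inequality, shown
in Figure~\ref{FIG:Test}. Let $M=1+\sum_u|c_u|$. At the \emph{test node}~$t$,
Player~$p$ chooses between two chance nodes $t^+$ and~$t^-$. The node $t^+$
leads to each $u$ with $c_u>0$ with probability $c_u/M$, and otherwise to
$(1,0,0)$. The node $t^-$ leads to each $u$ with $c_u<0$ with probability
$|c_u|/M$, and otherwise to $(0,0,0)$.

\begin{figure}[ht]
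  \centering
  \begin{tikzpicture}[shorten >=1pt]
    \node[player,label=above:$p$] (t) at (0,0) {$t$};
    \node[chance] (tp) at (1.9,0) {$t^+$};
    \node[chance] (tm) at (-1.9,0) {$t^-$};
    \node[align=center] (up) at (4.8,0) {each $u$\\with $c_u>0$};
    \node[align=center] (um) at (-4.8,0) {each $u$\\with $c_u<0$};
    \node (zp) at (1.9,-1.6) {$(1,0,0)$};
    \node (zm) at (-1.9,-1.6) {$(0,0,0)$};
    \path[->]
      (t) edge (tp)
      (t) edge (tm)
      (tp) edge node[above] {\small $c_u/M$} (up)
      (tm) edge node[above] {\small $|c_u|/M$} (um)
      (tp) edge node[right] {\small otherwise} (zp)
      (tm) edge node[left] {\small otherwise} (zm);
  \end{tikzpicture}
  \caption{The test game $\Gtest(p,c)$, entered at $t$.}
  \label{FIG:Test}
\end{figure}

\begin{lemma}\label{LEM:Test}
  Under every stationary profile, $U_1(t^+)=1>U_1(t^-)$. Moreover,
  $U_p(t^+)\geq U_p(t^-)$ if and only if \eqref{EQ:Ineq} holds.
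\end{lemma}
\begin{proof}
  Player~1 gets~1 at every terminal of $\Gprod$, while $t^-$ leads to $(0,0,0)$
  with probability at least $1/M$. Player~$p$ gets~0 at both $(1,0,0)$ and
  $(0,0,0)$, so $U_p(t^+)-U_p(t^-)=\frac1M\sum_u c_uU_p(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Main}, hardness]
  The game $\GS$ consists of one copy of $\Gprod$, a test game for each of the
  $K$ inequalities, and an initial chance node $s$ that selects a test node
  uniformly at random. It is acyclic and can be built in polynomial time, and
  every play passes through exactly one test node. Let $L=(1,0,0)$.

  Suppose that a stationary NE meets~$L$. Since $U_1(s)$ is the average of
  $U_1(t)$ over the test nodes, Lemma~\ref{LEM:Test} shows that at each test
  node $t$ the move to $t^+$ has probability~1. If its owner~$p$ moved to $t^-$
  instead, her payoff would change by $(U_p(t^-)-U_p(t^+))/K$. In a NE this is
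  not positive. Thus all $K$ inequalities hold by Lemma~\ref{LEM:Test}, and
  $\calS$ has a solution in $[0,1]^n$ by Lemma~\ref{LEM:Prod}.

  Conversely, suppose that $x\in[0,1]^n$ solves~$\calS$. Let Player~1 use the
  probabilities $x_j$ and $y_{ij}=x_i$, and let the owner of each test node $t$
  move to~$t^+$. This stationary profile meets~$L$. Player~1 moves only inside
  $\Gprod$, where her reward is~1 whatever she does, so she cannot gain after
  any history. Players~2 and~3 move only at test nodes, at most once in a play,
  and by Lemmas~\ref{LEM:Prod} and~\ref{LEM:Test} the move to $t^+$ is optimal
  there. Hence the profile is a SPE.

  Since every SPE is a NE, the reduction is correct for both problems.
\end{proof}

\begin{remark}
  The savings over~\cite{HS20} have two sources. There, a threat enforces a
  lower bound on the payoff of continuing, and equalities are obtained from
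  pairs of players with complementary rewards. In $\Gtest$ either side of a
  comparison can serve as the threat, so one player checks both directions.
  Also, the coefficients in~\cite{HS20} are stored in rewards and shifted to be
  non-negative. This creates a term $\lVert x\rVert_1^2$, which is controlled
  by working on the simplex and imposing two more demands. Here the negative
  coefficients just go to the other lottery.
\end{remark}

\subsection{Membership in \texorpdfstring{\cETR}{ER}}
\label{SEC:Membership}
We now allow cycles, rewards of either sign, and any number of players. Like
Ummels and Wojtczak~\cite{UW11a,UW11b}, we certify an equilibrium by the values
of the Markov decision processes that the players face.

Fix a stationary profile~$\tau$, and let $P(v,w)$ be the probability of moving
from the non-terminal $v$ to~$w$. Call an arc $(v,w)$ \emph{active} if
$P(v,w)>0$. The following sets can be computed in polynomial time from the set
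of active arcs.
\begin{itemize}
\item $R$ is the set of nodes reachable from $s$, along active arcs in the case
  of NE and along arbitrary arcs in the case of SPE.
\item $N$ is the set of non-terminals from which no terminal is reachable along
  active arcs.
\item $Z_p$ is the largest \emph{$p$-trap}. A $p$-trap is a set $Z$ of
  non-terminals such that each node of $Z\cap V_p$ has some successor in $Z$,
  and all active arcs from $Z\setminus V_p$ end in~$Z$. We obtain $Z_p$ from
  $V\setminus T$ by repeatedly deleting nodes that violate this condition.
\end{itemize}

\begin{lemma}\label{LEM:Cert}
  The profile $\tau$ is a NE (SPE) meeting $L$ if and only if for each
  player~$p$ there is a function $z_p\colon V\to\RR$ such that
  \begin{enumerate}
  \item[(a)] $z_p=r_p$ on $T$, $z_p=0$ on $R\cap N$, $z_p\geq0$ on $Z_p$, and
    $z_p(s)\geq L_p$;
  \item[(b)] $z_p(v)\geq z_p(w)$ for all arcs $(v,w)$ with $v\in V_p$, with
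    equality if $v\in R$ and the arc is active;
  \item[(c)] $z_p(v)=\sum_w P(v,w)z_p(w)$ for all non-terminals $v\notin V_p$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\val_p(v)$ be the supremum of the payoffs that Player~$p$ can obtain
  from $v$ when the others follow~$\tau$. Then $\tau$ is a NE (SPE) exactly
  when $\val_p=U_p$ on $R$ for all~$p$. For SPE this is the definition. For NE,
  note that a player who can improve from some $v\in R$ can improve from $s$,
  by switching strategy at the first visit to~$v$.

  Suppose that $\tau$ is a NE (SPE) meeting $L$, and let $z_p=\val_p$.
  Conditioning on the first move gives~(c) and the inequalities in~(b).
  Condition~(a) holds because $z_p=U_p$ on $R\cup T$ and because Player~$p$ can
  keep play inside $Z_p$ forever. For $v\in R\cap V_p$ the active arcs from $v$
  end in $R$, so $z_p(v)=U_p(v)=\sum_wP(v,w)z_p(w)$. This forces the equalities
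  in~(b).

  Conversely, assume (a)--(c), and let $X_0,X_1,\dots$ be the play from a node
  $v\in R$. Under $\tau$ it stays in $R$, so $\mathrm{E}[z_p(X_k)]=z_p(v)$ for
  all $k$ by (b) and~(c). Almost surely it enters $T\cup N$ and stays there,
  and by~(a) the number $z_p(X_k)$ is from then on the reward of Player~$p$.
  Bounded convergence gives $U_p(v)=z_p(v)$. In particular $\tau$ meets~$L$.

  Now let Player~$p$ use an arbitrary strategy. Then (b) and~(c) give
  $\mathrm{E}[z_p(X_k)]\leq z_p(v)$. Almost surely, if a node outside $V_p$ is
  visited infinitely often, then each of its active arcs is used infinitely
  often. So, almost surely, either play reaches a terminal or the nodes visited
  infinitely often form a $p$-trap. In both cases the reward of Player~$p$ is
  at most $\liminf_k z_p(X_k)$, by~(a). As $z_p$ is bounded, Fatou's lemma
  shows that her payoff is at most $z_p(v)=U_p(v)$. Hence $\val_p=U_p$ on~$R$.
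\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Main}, membership]
  The certificate consists of $\tau$ and the functions~$z_p$. The verifier
  checks that $\tau$ is a stationary profile, finds the active arcs, computes
  $R$, $N$, and the sets $Z_p$, and checks (a)--(c). By Lemma~\ref{LEM:Cert}
  and the first fact of Section~\ref{SEC:ETR}, both problems are in~\cETR.
\end{proof}

\section{Equilibria in Two-Player Games}
The proof of Theorem~\ref{THM:Main} is complete, and we turn to the question of
whether fewer players could suffice. Hansen and Nie~\cite{HN25} observed for
discounted two-player games that the probabilities of the players can be
eliminated from the equilibrium conditions, leaving conditions on the values
alone. The same can be done in Lemma~\ref{LEM:Cert}.

\begin{theorem}\label{THM:Two}
  For 2-player recursive games, both problems of Theorem~\ref{THM:Main} are
  in~\NP.
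\end{theorem}
\begin{proof}
  For each $v\in V_1\cup V_2$, guess the non-empty set $S_v$ of successors that
  get positive probability. This fixes the active arcs, and with them $R$, $N$,
  $Z_1$, and~$Z_2$. The probabilities $P(v,\cdot)$ now occur in just one
  equation of Lemma~\ref{LEM:Cert}, namely (c) for the player $p$ who does not
  own~$v$. Some distribution with support exactly $S_v$ satisfies this equation
  if and only if either $z_p(w)=z_p(v)$ for all $w\in S_v$, or
  $z_p(w)<z_p(v)<z_p(w')$ for some $w,w'\in S_v$. For each $v$, guess the
  alternative, and the nodes $w,w'$ if needed, and use it in place of the
  equation. What remains is a rational system of linear equations and weak and
  strict linear inequalities in $z_1$ and~$z_2$. Its feasibility is decided in
  polynomial time by linear programming.
\end{proof}

Thus the bound $m\geq3$ in Theorem~\ref{THM:Main} cannot be lowered unless
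$\NP=\cETR$.

\section{Conclusion}
We have derived \cETR-hardness of stationary NE and SPE with payoff demands
from a table of products and a single kind of linear test. The construction
uses three players, four terminals, and plays of at most five moves. It relies
on chance nodes, including some that are never reached in equilibrium, and so
it does not address the separate result of Hansen and S{\o}lvsten~\cite{HS20}
on deterministic games with 13~players. We leave open whether three players
suffice for deterministic games as well.

\end{document}
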